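\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sect}[2]{\par\vspace{0.7cm}\noindent{\bf \S #1 #2}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\hspace{0.3cm}}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof}\par\nopagebreak}
\newcommand{\done}{\hfill$\square$\par}

\title{Frobenius $n$-homomorphisms and branched coverings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract} Buchstaber and Rees proved that a continuous map of
compact Hausdorff spaces is an $n$-branched covering exactly when the induced
homomorphism of function algebras has an $n$-transfer. A short, self-contained
proof is given, which also covers affine varieties. The one substantial step is
to split a complex-valued Frobenius $n$-homomorphism into $n$ characters. This
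is done by observing that the defining recursion forces a certain ideal to be
proper.

\vspace{0.7cm}\noindent{\bf Introduction}\medskip

The main theorem of Buchstaber and Rees in \cite{BR4} (Theorems 5.1 and 5.2,
with the affine version 5.3) describes the branched coverings of Smith
\cite{Sm} and Dold \cite{D} by means of transfers. Its difficulty lies in an
earlier result: a Frobenius $n$-homomorphism $f:C(X)\to\C$ is a sum of $n$
evaluations. In \cite{BR1} this is reached in two stages. An identity on set
partitions, proved with hypergeometric polynomials, shows that the map
$\Phi_n(f)/n!$ is multiplicative on symmetric tensors. Continuity and the
Stone--Weierstrass theorem then produce a point of $\Sym^n(X)$; see
\cite[\S2]{BR3}. A second proof \cite{BR2} locates the points by nets of
cut-off functions. The shortest earlier treatment known to me is that of
Khudaverdian and Voronov \cite{KV1}, \cite{KV2}. They replace the first stage
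by a study of the series $\exp f(\log(1+az))$: its coefficients polarise to the
maps $\Phi_k(f)/k!$, and its leading coefficient at infinity is multiplicative.

The proof below needs neither stage. The definition of a Frobenius
$n$-homomorphism $f:A\to\C$ says that $\Phi_n(f)$ is a non-zero linear
functional on $A^{\otimes n}$ which kills the ideal generated by the elements
$$a\otimes1\otimes\dots\otimes1+\dots+1\otimes\dots\otimes1\otimes a-f(a).$$
Any maximal ideal containing this ideal gives the $n$ points. No partition
identities, generating functions, polarisation or approximation are used, nor
even the symmetry of $\Phi_n(f)$.

It is this argument that is offered as new, and not the statements. The
splitting theorem is also the commutative case of the theorem that
pseudocharacters are traces \cite{T}, \cite{R}, and questions of continuity
were treated by Gugnin \cite{G}. The nearest precedent I know for the argument
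is the easy half of \cite[Theorem 1.9]{BR4}. There formula (1) below is used in
the opposite direction, to deduce $\Phi_{n+1}(f)=0$ from multiplicativity.
Taking a quotient of $A^{\otimes n}$ imitates the classical construction of the
splitting algebra of a polynomial, and the passage from functionals to maps,
one point at a time, follows \cite{BR4}.

\S1 proves the splitting theorem. \S2 recalls branched coverings, transfers and
direct images. \S3 proves the main theorem and its affine version. Nothing from
the papers just mentioned is assumed.

\sect{1}{Frobenius $n$-homomorphisms and characters}

Algebras are commutative, associative $\C$-algebras with $1$, and algebra
homomorphisms preserve $1$. A {\bf character} is an algebra homomorphism to
$\C$. We shall often use Dedekind's lemma that distinct characters are linearly
independent.

Let $\iota_r:A\to A^{\otimes k}$ be the algebra homomorphism that puts $a$ in
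the $r$th place and $1$ in the others, and let
$\Delta_k=\iota_1+\dots+\iota_k$. For a linear map of algebras $f:A\to B$,
Frobenius' recursion defines linear maps $\Phi_k(f):A^{\otimes k}\to B$ by
$\Phi_1(f)=f$ and
\begin{multline*}
\Phi_{k+1}(f)(a,a_1,\dots,a_k)\\
=f(a)\,\Phi_k(f)(a_1,\dots,a_k)-\sum_{r=1}^k\Phi_k(f)(a_1,\dots,aa_r,\dots,a_k).
\end{multline*}
In other words, for $a\in A$ and $u\in A^{\otimes k}$,
\begin{equation}
\Phi_{k+1}(f)(a\otimes u)=f(a)\,\Phi_k(f)(u)-\Phi_k(f)\bigl(\Delta_k(a)\,u\bigr).
\end{equation}
(The signed sum over permutations in \cite{BR4} defines the same maps. Indeed,
a permutation of $\{0,\dots,k\}$ arises from one of $\{1,\dots,k\}$ either by
fixing $0$, or by inserting $0$ in a cycle just before some $r$, which changes
the sign.)

\head{Definition 1.1} For $n\ge0$, the map $f$ is a {\bf Frobenius
$n$-homomorphism} when $f(1)=n$ and $\Phi_{n+1}(f)=0$. For $n=0$ this means
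$f=0$.

\medskip
The next lemma is the classical expression of monomial symmetric functions in
terms of power sums.

\head{Lemma 1.2} {\it Let $f=f_1+\dots+f_n$, where the $f_i:A\to B$ are algebra
homomorphisms. Then
$$\Phi_k(f)(a_1,\dots,a_k)=\sum_{i_1,\dots,i_k\ \mathrm{distinct}}
f_{i_1}(a_1)\cdots f_{i_k}(a_k).$$
In particular, $f$ is a Frobenius $n$-homomorphism.}

\pf
Use induction on $k$, the case $k=1$ being clear. Multiply the sum by
$f(a)=\sum_i f_i(a)$. The terms with $i=i_r$ add up to
$\Phi_k(f)(a_1,\dots,aa_r,\dots,a_k)$. The recursion removes these for each
$r$, and leaves the terms in which $i,i_1,\dots,i_k$ are distinct. Finally,
$f(1)=n$, and for $k=n+1$ the sum is empty. \done

\head{Theorem 1.3} {\it Every Frobenius $n$-homomorphism $f:A\to\C$ is a sum of
$n$ characters.}

\pf
We may assume $n\ge1$. Let $I$ be the ideal of $A^{\otimes n}$ generated by the
elements $f(a)-\Delta_n(a)$, $a\in A$. The functional $\Phi_n(f)$ vanishes on
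$I$, since by (1)
$$\Phi_n(f)\bigl((f(a)-\Delta_n(a))\,u\bigr)=\Phi_{n+1}(f)(a\otimes u)=0.$$
Formula (1) also gives $\Phi_{k+1}(f)(1)=(n-k)\,\Phi_k(f)(1)$, so
$\Phi_n(f)(1)=n!\neq0$. Hence $1\notin I$, and $I$ lies in a maximal ideal
$\mathfrak m$.

Let $\chi_r$ be the composite of $\iota_r$ with the projection onto the field
$A^{\otimes n}/\mathfrak m\supseteq\C$. Then $f=\chi_1+\dots+\chi_n$ by the
definition of $I$. For each $a\in A$, the power sums
$\sum_r\chi_r(a)^j=f(a^j)$ lie in $\C$. By Newton's formulae so do the
coefficients of $\prod_r(z-\chi_r(a))$, and therefore so do its roots. Thus
each $\chi_r$ is a character. \done

\sect{2}{Branched coverings, transfers and direct images}

This section sets out the two notions to be compared and the construction that
links them. From now on $n\ge1$. Points of $\Sym^n(X)=X^n/\Sigma_n$ are
multisets $[x_1,\dots,x_n]$, and sums over a multiset are taken with
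multiplicity.

\head{Definition 2.1} (\cite{Sm}, \cite{D}) A continuous map $h:X\to Y$ is an
{\bf $n$-branched covering}, with {\bf structure map} $t$, if
$t:Y\to\Sym^n(X)$ is continuous and
\begin{enumerate}
\item[(B1)] each $x\in X$ belongs to $t(h(x))$;
\item[(B2)] $h(x)=y$ whenever $x\in t(y)$; that is,
$\Sym^n(h)(t(y))=[y,\dots,y]$.
\end{enumerate}

\head{Definition 2.2} (\cite{BR4}) An {\bf $n$-transfer} for an algebra
homomorphism $f:A\to B$ is a linear map $\tau:B\to A$ such that
\begin{enumerate}
\item[(T1)] $\tau$ is a Frobenius $n$-homomorphism;
\item[(T2)] $\tau(f(a)b)=a\,\tau(b)$ for all $a\in A$, $b\in B$;
\item[(T3)] $f\tau-\mathrm{id}_B$ is a Frobenius $(n-1)$-homomorphism.
\end{enumerate}

For the rest of this section $X$ and $Y$ are compact Hausdorff spaces. Write
$C(X)$ for the algebra of continuous complex functions on $X$, with the
supremum norm, and $\E_x$ for evaluation at $x$. Given any map of sets
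$t:Y\to\Sym^n(X)$, the {\bf direct image} of $b\in C(X)$ is the function
$$(t_!b)(y)=\sum_{x\in t(y)}b(x).$$
All the topology we need is in the following standard lemma, whose first part
is the theorem of Gelfand and Kolmogorov \cite{GK}.

\head{Lemma 2.3} {\it {\rm(a)} The map $x\mapsto\E_x$ is a bijection from $X$
to the set of characters of $C(X)$.

{\rm(b)} A map of sets $t:Y\to\Sym^n(X)$ is continuous if and only if
$t_!b\in C(Y)$ for all $b\in C(X)$.}

\pf
(a) Injectivity is Urysohn's lemma. The functions in the kernel of a character
$\chi$ have a common zero $x$; otherwise, by compactness, the kernel would
contain an invertible function $\sum_i b_i\overline{b_i}$. Each $b-\chi(b)$
then vanishes at $x$, so $\chi=\E_x$.

(b) The continuous functions $\hat b[x_1,\dots,x_n]=\sum_r b(x_r)$ separate the
points of $\Sym^n(X)$, by the independence of characters. Since $\Sym^n(X)$ is
compact, they embed it in a product of copies of $\C$. So $t$ is continuous
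exactly when every $\hat b\circ t=t_!b$ is. \done

\head{Proposition 2.4} {\it {\rm(a)} For $k\ge0$, a linear map
$\tau:C(X)\to C(Y)$ is a Frobenius $k$-homomorphism if and only if $\E_y\tau$
is a sum of $k$ evaluations for every $y\in Y$.

{\rm(b)} The map $t\mapsto t_!$ is a bijection from the continuous maps
$Y\to\Sym^n(X)$ to the Frobenius $n$-homomorphisms $C(X)\to C(Y)$.}

\pf
(a) By (1) and induction, $\E_y\Phi_j(\tau)=\Phi_j(\E_y\tau)$ for all $j$. So
$\tau$ is a Frobenius $k$-homomorphism exactly when every $\E_y\tau$ is one.
Now apply Lemma 1.2, Theorem 1.3 and Lemma 2.3(a).

(b) By (a), a linear map $\tau:C(X)\to C(Y)$ is a Frobenius $n$-homomorphism
exactly when $\tau=t_!$ for some map of sets $t$. The independence of
characters makes $t$ unique, and by Lemma 2.3(b) the maps $t$ that occur are
precisely the continuous ones. \done

\sect{3}{The characterisation of $n$-branched coverings}

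It remains to match the other axioms. The following theorem contains Theorems
5.1 and 5.2 of \cite{BR4}.

\head{Theorem 3.1} {\it Let $h:X\to Y$ be a continuous map of compact Hausdorff
spaces. Then $h$ is an $n$-branched covering if and only if
$h^*:C(Y)\to C(X)$ has an $n$-transfer. More precisely, $t\mapsto t_!$ is a
bijection from the structure maps for $h$ to the $n$-transfers for $h^*$, and
every such transfer is continuous.}

\pf
By Proposition 2.4(b), the linear maps satisfying (T1) are the maps $t_!$, each
for a unique continuous $t$. They are continuous because
$\|t_!b\|\le n\|b\|$.

Evaluated at $y\in Y$, condition (T2) for $t_!$ reads
$$\sum_{x\in t(y)}\bigl(a(h(x))-a(y)\bigr)\,\E_x=0
\qquad\text{for all }a\in C(Y).$$
By the independence of characters, this holds exactly when $a(h(x))=a(y)$ for
all $x\in t(y)$ and all $a$. Since $C(Y)$ separates points, (T2) is equivalent
to (B2).

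By Proposition 2.4(a), condition (T3) says that for each $x\in X$ the
functional
$$\E_x(h^*t_!-\mathrm{id})=\Bigl(\sum_{x'\in t(h(x))}\E_{x'}\Bigr)-\E_x$$
equals $\E_{x_2}+\dots+\E_{x_n}$ for some $x_2,\dots,x_n\in X$. By independence
again, this equation means $t(h(x))=[x,x_2,\dots,x_n]$. So (T3) is equivalent
to (B1). \done

\medskip
Now let $V(A)$ denote the affine variety of characters of a finitely generated
algebra $A$. For varieties, the maps in Definition 2.1 are required to be
regular. If $X$ has coordinate ring $B$, then $\Sym^n(X)$ is the affine variety
whose coordinate ring is the algebra $\mathcal S^nB\subseteq B^{\otimes n}$ of
symmetric tensors.

\head{Theorem 3.2} {\it Let $f:A\to B$ be a homomorphism of finitely generated
algebras and $h:V(B)\to V(A)$ the induced map. If $f$ has an $n$-transfer, then
$h$ is an $n$-branched covering. If $A$ and $B$ are reduced, so that they are
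the coordinate rings of their varieties, then the converse holds, and
$t\mapsto t_!$ is a bijection from structure maps to $n$-transfers.}

\pf
First let $A$ and $B$ be reduced, and put $X=V(B)$, $Y=V(A)$. The proofs of
Proposition 2.4 and Theorem 3.1, without the norm estimate, apply to regular
maps and functions once Lemma 2.3 is known for them. Part (a) of that lemma is
the definition of $V$. For part (b) it is enough that the functions
$\hat b=\Delta_n(b)$ generate $\mathcal S^nB$, which we check as in
\cite[Corollary 1.10]{BR4}. Lemma 1.2, applied to
$\Delta_n=\iota_1+\dots+\iota_n$, gives
$$\sum_{\sigma\in\Sigma_n}b_{\sigma(1)}\otimes\dots\otimes b_{\sigma(n)}
=\Phi_n(\Delta_n)(b_1,\dots,b_n).$$
The left sides span $\mathcal S^nB$, and by the recursion the right sides are
polynomials in values of $\Delta_n$.

In general, let $\tau$ be an $n$-transfer and $b\in B$ nilpotent. For each
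character $\chi$ of $A$, Theorem 1.3 shows that $\chi\tau$ is a sum of
characters, so $\chi(\tau(b))=0$. By the Nullstellensatz $\tau(b)$ is
nilpotent. Thus $\tau$ descends to an $n$-transfer between the reduced
quotients, which have the same varieties, and the first case applies. \done

\head{Remark 3.3} Theorem 3.2 is Theorem 5.3 of \cite{BR4} with two conventions
made explicit; the converse is false without either. The quotient map
$\C[\varepsilon]/(\varepsilon^2)\to\C$ induces the identity of a point, which
is an $n$-branched covering for every $n$, but (T2) would give
$n\varepsilon=\tau(0)=0$. So nilpotents must be excluded. The inclusion
$\C[z^2,z^3]\subset\C[z]$ induces a homeomorphism, but it is not surjective, so
(T3) fails for $n=1$. So $t$ must be regular and not merely continuous.

\head{Remark 3.4} The multiplicativity theorem of \cite{BR1} and \cite{KV1} was
not needed above, but it follows at once from the same observation. Let
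$f:A\to B$ be a Frobenius $n$-homomorphism between arbitrary algebras and put
$F=\Phi_n(f)/n!$. By (1), $F(1)=1$ and $F(\Delta_n(a)u)=f(a)F(u)$, whence
$$F\bigl(\Delta_n(a_1)\cdots\Delta_n(a_k)\bigr)=f(a_1)\cdots f(a_k).$$
These products span $\mathcal S^nA$, by the computation in the proof of Theorem
3.2, which is valid for any algebra. Hence $F$ is an algebra homomorphism on
$\mathcal S^nA$.

\end{document}
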